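\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sM}{\mathsf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dis}[1]{[\![#1]\!]}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Entropy waves of arbitrary strength for the Landau equation]{Nonlinear stability and sharp decay of planar entropy waves of arbitrary strength for the Landau equation}
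\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that planar entropy waves of the Landau equation with Coulomb interaction on $\R\times\T^2$ are nonlinearly stable for every ratio of the two far-field temperatures, provided that the initial transition layer is wide enough. The perturbation decays like $t^{-1/2}$ in $L^\infty_x$, with a matching lower bound whenever it carries mass, momentum or energy. Its non-zero modes decay like $\exp(-ct^{2/3})$. No condition is placed on anti-derivatives or velocity derivatives of the data, and any Gaussian tail is allowed. The theorem of Duan, Huang, Li and Xu on weak waves is a special case. The proof uses an exact cancellation in the entropy field, an explicit weight for the shear fields, and a truncated Maxwellian weight for the collision operator.
\end{abstract}

\subjclass[2020]{35Q84, 35Q20, 35B35, 35B40}
\keywords{Landau equation, entropy wave, large amplitude, nonlinear stability, sharp decay rate}
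\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
We study the Cauchy problem
\begin{equation}\label{landau}
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0\ge0,
\end{equation}
for $x\in\Omega=\R\times\T^2$, $\T=\R/\mathbb Z$, and $v\in\R^3$. Here $Q$ is the Landau--Coulomb operator
\[
Q(f,g)=\nabla_v\cdot\{(\phi*f)\nabla_vg-(\phi*\nabla_vf)g\},\qquad
\phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
Put $Q_s(f,g)=Q(f,g)+Q(g,f)$ and $M_{[\rho,u,\theta]}=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/(2\theta)}$.

An entropy wave joins, at $x_1=\pm\infty$, two Maxwellians with the same velocity and the same pressure. By Galilean invariance and the symmetry $F\mapsto\lambda F(\lambda t,x,v/\lambda)$, we may take them to be $M_{[1/\theta_\pm,0,\theta_\pm]}$. We fix arbitrary numbers
\begin{equation}\label{fixed}
0<\theta_*<\theta^*<\infty,\qquad 0<a<b<1/\theta^*,
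\end{equation}
and assume only that $\theta_\pm\in[\theta_*,\theta^*]$. In particular the strength $\delta=|\theta_+-\theta_-|>0$ need not be small.

\subsection{The micro-macro decomposition}
Let $\psi=(1,v,|v|^2/3)$, $\bU[h]=\int\psi h\,dv$ and $J_j(h)=\int v_j\psi h\,dv$. We call $h$ \emph{microscopic} if $\bU[h]=0$. Every $Q_s(f,g)$ is microscopic. Let $\mathcal M(U)$ be the Maxwellian with moments $U$. For $\theta\in[\theta_*,\theta^*]$ and $\rho=1/\theta$ set
\[
\bar U=(\rho,0,1),\qquad M=\mathcal M(\bar U)=M_{[\rho,0,\theta]},\qquad \sM=\mathcal M'(\bar U),\qquad Lh=Q_s(M,h).
\]
For $W=(\varrho,m,p)\in\R\times\R^3\times\R$ we have $\bU[\sM W]=W$, $L\sM W=0$ and
\begin{equation}\label{lift}
\sM W=\Big\{\theta\varrho+m\cdot v+(p-\theta\varrho)\Big(\frac{|v|^2}{2\theta}-\frac32\Big)\Big\}M .
\end{equation}
As in \cite{LYY}, the microscopic projection is $P_1h=h-\sM\bU[h]$. Its range does not depend on $\theta$, and it contains the derivatives of $\sM W$ with respect to $\theta$. Define $A_j$, $B_j$ and the positive symmetric matrix $H$ by
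\begin{gather*}
A_jW=J_j(\sM W)=(m_j,\,pe_j,\,\tfrac53\theta m_j),\qquad B_jW=P_1(v_j\sM W),\\
HW\cdot W=\int\frac{(\sM W)^2}{M}\,dv=|m|^2+\theta\varrho^2+\tfrac32\rho(p-\theta\varrho)^2 .
\end{gather*}
Then $\sM W=(\psi\cdot HW)M$, and for microscopic $h$,
\begin{equation}\label{sym}
W\cdot HA_jW'=m_jp'+pm_j',\qquad \int\frac{h\,B_jW}{M}\,dv=HW\cdot J_j(h).
\end{equation}
Thus $HA_j$ is symmetric and independent of $\theta$.

The operator $L$ is invertible on microscopic functions (Lemma \ref{inverse}). A subscript $x$ will always mean $\p_{x_1}$. We use the Chapman--Enskog relations \cite{CC}, see also \cite[Section 1.2]{DHLX}. If $\mathcal M=M_{[\rho,u,\theta]}(x_1)$ is any planar Maxwellian and $G=L^{-1}P_1(v_1\mathcal M_x)$, with $L$ and $P_1$ taken at $\mathcal M$, then
\begin{equation}\label{CE}
J_1(G)=-\big(0,\ \mathbf s,\ \tfrac23\kappa(\theta)\theta_x+\tfrac23u\cdot\mathbf s\big),\qquad \mathbf s=\mu(\theta)\big(u_x+\tfrac13u_{1x}e_1\big).
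\end{equation}
The viscosity $\mu$ and the heat conductivity $\kappa$ are smooth and positive.

\subsection{The entropy wave}
Let $T\ge1$, $\tau=T+t$ and $y=x_1/\sqrt\tau$. From now on $\rho=1/\theta$ is the self-similar solution $\rho(y)$ of
\begin{equation}\label{profile}
\rho_t+\bar m_x=0,\qquad \bar m=\rho\bar u,\qquad \bar u=\tfrac25\kappa(\theta)\theta_x,\qquad \theta(\pm\infty)=\theta_\pm .
\end{equation}
This is the equation $\rho_t=(d(\rho)\rho_x)_x$ with $d(\rho)=2\kappa(1/\rho)/(5\rho)$. The self-similar solution exists for all $\theta_\pm>0$ by \cite{vDP}. Since $d(\rho)\rho'$ is a constant multiple of $\exp(-\int_0^y\frac{z}{2d(\rho(z))}dz)$, it is monotone, and
\begin{equation}\label{gauss}
|\p_y^j\theta|\le C_j\delta e^{-cy^2}\quad(j\ge1),\qquad |\theta-\theta_\pm|\le C\delta e^{-cy^2}\quad(\pm y\ge0).
\end{equation}
The kinetic entropy wave, including its Navier--Stokes correction, is
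\begin{equation}\label{wave}
F^{\rm w}=M+f_1,\qquad f_1=\bar m v_1M+\bar G,\qquad \bar G=L^{-1}(v_1M_x).
\end{equation}
Note that $v_1M_x$ is microscopic, because $J_1(M)=(0,e_1,0)$ is constant. The number $\sqrt T$ is the initial width of the layer. Changing $T$ only translates the wave in time.

\subsection{Literature review}
Guo \cite{Guo} constructed global solutions of \eqref{landau} near a global Maxwellian on the torus. Strain and Guo \cite{SG} proved their stretched exponential decay, and Carrapatoso and Mischler \cite{CM} treated larger spaces. Stability of weak contact waves was proved in \cite{LX} for artificial viscosity and in \cite{HMX,HY,HXY} for the Navier--Stokes and Boltzmann equations.

For the Navier--Stokes equations, the rate $t^{-1/2}$ was obtained in \cite{LWX} on the line and in \cite{DHLXns} on $\Omega$. Li and Liu \cite{LL} recently proved it on the line for large integrable perturbations, with a lower bound and without square integrable anti-derivatives. Planar waves in $\R^3$ are treated in \cite{HLWX,LL3}. All these theorems require a small wave strength. For strong waves we know only of work on the one-dimensional Navier--Stokes equations, such as the preprint \cite{Zheng}. Wide initial layers have also been used for that system; see the account in \cite{LL}.

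For the Landau equation, Duan, Yang and Yu \cite{DYY} proved stability of weak contact waves on the line, without a rate. The work closest to ours is that of Duan, Huang, Li and Xu \cite{DHLX}. They obtain the rates $t^{-1/2}$ and $\exp(-ct^{2/3})$ on $\Omega$ for small $\delta$. Their perturbations are small in $L^1$, have small corrected anti-derivatives in $L^2$, and have three weighted derivatives in $(t,x,v)$. We are not aware of a stability theorem for strong entropy waves of the Landau or Boltzmann equation.

\subsection{Norms and rough version of the main theorem}
For $X\in\R^3$ put $|X|_v^2=\jv^{-3}(|X|^2+|v\times X|^2)$. Given a weight $w(v)>0$, let
\[
\langle g,h\rangle_w=\int wgh\,dv,\qquad |h|_w^2=\langle h,h\rangle_w,\qquad
|h|_{D(w)}^2=\int w\big(|\nabla_vh|_v^2+\jv^{-1}h^2\big)dv .
\]
Let $D'(w)$ be the dual of $D(w)$ for the pairing $\langle\cdot,\cdot\rangle_w$, so that $|h|_{D'(w)}\le|\jv^{1/2}h|_w$. For $w=e^{\alpha|v|^2}$ we write $\langle\cdot,\cdot\rangle_\alpha$ and $|\cdot|_\alpha$, and we call the spaces $L^2_\alpha$, $D_\alpha$, $D'_\alpha$. The weak norm $|h|_*=|\jv^{10}h|_{L^2}$ is controlled by both $|h|_\alpha$ and $|h|_{D_\alpha}$.

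Double bars denote the $L^2_x$ norm of a velocity norm, and an extra integer index $k$ denotes the $H^k_x$ norm. For example, $\|h\|_{1,\alpha}$ is the norm of $H^1_xL^2_\alpha$.

\begin{Thm}[Rough version]
Let $\theta_\pm>0$ be arbitrary and let $T$ be large. If $F_0\ge0$ is a small integrable perturbation of $F^{\rm w}(0)$ in $H^2_xL^2_b$, then \eqref{landau} has a unique global solution, and
\[
\|F-F^{\rm w}\|_{L^\infty_xL^2_a}\le C(T+t)^{-1/2},\qquad
\Big\|F-\int_{\T^2}F\,dx_2dx_3\Big\|_{L^\infty_xL^2_a}\le Ce^{-ct^{2/3}} .
\]
The first rate is attained if the perturbation has non-zero total mass, momentum or energy.
\end{Thm}

\begin{Rem}
The precise statement is Theorem \ref{main}. For weak waves the condition on $T$ disappears, and we recover the main theorem of \cite{DHLX} under weaker hypotheses (Corollary \ref{weak}). A strong wave of width one is a large-data problem for \eqref{landau}, which we do not address. We also make no claim that the exponent $2/3$ is optimal.
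\end{Rem}

\subsection{Difficulties and strategies}
\begin{enumerate}
\item \emph{Critical terms of size one.} As in \cite{HXY}, we let the square of the $L^2$ norm of the anti-derivative $V$ grow like $\tau^{1/2}$. The usual energy estimate contains $C\delta\tau^{-1}\|V\|^2$. This term is scale invariant, so taking $T$ large does not make it small, and we have to compute it. In the entropy field it cancels exactly. In the acoustic fields it is absorbed by using the monotonicity of the profile, an idea taken from \cite{LWX,DHLX}. For the shear fields we construct a weight that keeps the growth exponent below $1/2$ for every profile.

\item \emph{No common Maxwellian.} The wave is not close to any global Maxwellian, while the weight $1/M$ produces terms of order $|v|^3$ under transport. We truncate this weight at large velocities and show that $L$ stays coercive, uniformly in the truncation. This is related to Caflisch's decomposition \cite{Caf} and to the enlargement method \cite{GMM,CM}.

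\item \emph{Data that are only integrable.} In place of the coupled diffusion waves of \cite{DHLX}, we solve the acoustic transmission problem across the sharp interface and smooth its solution at scale $\sqrt\tau$.

\item \emph{Derivatives.} We use a version of the derivative-level transformation of \cite{DHLX}. The remaining terms have large coefficients, but interpolation with $V$ absorbs them. A decreasing Gaussian exponent, in the spirit of \cite{SG,DYZ}, compensates for the missing spectral gap.
\end{enumerate}

\subsection{Notations}
Constants $c,C>0$ depend only on the numbers in \eqref{fixed}, and never on $T$. We write $\nabla=\nabla_x$, $\p_j=\p_{x_j}$, $\nabla'=(\p_2,\p_3)$, and we sum over a repeated index $j$. Inside time integrals, $\tau$ is evaluated at the variable of integration. The zero and non-zero modes are $\mathring h=\int_{\T^2}h\,dx_2dx_3$ and $h_{\ne}=h-\mathring h$. For functions with values in a Hilbert space,
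\begin{equation}\label{sob}
\|\mathring h\|_{L^\infty}^2\le2\|\mathring h\|\,\|\mathring h_x\|,\qquad \|h_{\ne}\|\le C\|\nabla'h\|,\qquad \|h_{\ne}\|_{L^\infty}\le C\|\nabla'h\|_1 .
\end{equation}
The last bound follows from $\sum_{k\in\mathbb Z^2\setminus0}\int_\R|k|^{-2}(|k|^2+\xi^2)^{-1}d\xi<\infty$.

Section \ref{s2} constructs the ansatz and states the main theorem. Section \ref{s3} contains the energy estimates. The algebraic rates are proved in Section \ref{s4} and the decay of the non-zero modes in Section \ref{s5}. Section \ref{s6}, which does not depend on Sections \ref{s2}--\ref{s5}, treats the collision operator and local existence.

\section{Construction of the ansatz and the main theorem}\label{s2}
Put $f_0=F_0-F^{\rm w}(0)$, $U_0=\bU[\mathring f_0]$, and
\begin{equation}\label{eps}
\eps=\delta T^{-1/4}+\|U_0\|_{L^1(\R)}+T^{1/4}\|f_0\|_b+T^{3/4}\|\nabla f_0\|_{1,b}.
\end{equation}
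The powers of $T$ in the last two terms are those of a heat kernel at time $T$. We always assume $\eps\le1$.

\subsection{A second-order correction of the wave}
By \eqref{CE} and \eqref{profile}, $J_1(f_1)=(\bar m,0,\frac53\bar u-\frac23\kappa\theta_x)=(\bar m,0,0)$. Hence $M_t+v_1f_{1x}$ is microscopic, and we may define
\[
g_2=L^{-1}\{M_t+v_1f_{1x}-Q(f_1,f_1)\}.
\]
By \eqref{gauss} and Lemma \ref{inverse}, $\tau^{1/2}f_1$ and $\tau g_2$ are Schwartz functions of $y$ with values in $D_\alpha$, for every $\alpha<1/\theta^*$. Their seminorms are $O(\delta)$. The function $f_1$ is odd in $v_1$ and even in $v_2,v_3$, so $g_2$ is even in each $v_i$. Therefore $J_1(g_2)=(0,e_1\int v_1^2g_2\,dv,0)$. Define a Schwartz function $\Sigma$ by
\[
\tau^{-1}\Sigma(y)=\int v_1^2g_2\,dv+\tfrac25\kappa\theta_t/\theta ,
\]
and note that $\bar m_t=(\frac25\kappa\theta_t/\theta)_x$.

We cancel most of $\Sigma$ by a pressure of total integral zero. Let $\Gamma_s(z)=(4\pi s)^{-1/2}e^{-z^2/(4s)}$ and
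\[
\varpi(y)=\int_{-\infty}^y\Big\{\Gamma_T(z)\int_\R\Sigma-\Sigma(z)\Big\}dz,\qquad p_2=\tau^{-1}\varpi'(y),\qquad f_2=g_2+\sM(0,0,p_2).
\]
In each $H^k(\R_y)$,
\begin{equation}\label{varpi}
\|\Sigma+\varpi'\|_k\le C_k\delta T^{-1/4},\quad \|\varpi\|_k+\|y\varpi'\|_k\le C_k\delta T^{1/4},\quad
\|\varpi'\|_{L^1}+\|\varpi'\|_k+\|y\varpi''\|_k\le C_k\delta .
\end{equation}
The error of $M+f_1+f_2$ in \eqref{landau} is
$\mathcal R=(f_1+f_2)_t+v_1f_{2x}-Q_s(f_1,f_2)-Q(f_2,f_2)$. Its moments are
\[
\bU[\mathcal R]=R^{\rm w}_x,\qquad R^{\rm w}=\big(0,\ \tau^{-1}(\Sigma+\varpi')e_1,\ -\tfrac12\tau^{-3/2}(\varpi+y\varpi')\big).
\]
Since $\tau\ge T$, it follows from \eqref{varpi} and Lemma \ref{tri} that
\begin{equation}\label{Rw}
\|\p_1^j\mathcal R\|_{D_b'}+\|\p_1^jR^{\rm w}\|\le C\delta T^{-1/4}\tau^{-3/4-j/2},\qquad j\le3 .
\end{equation}

\subsection{Diffusion waves generated by the initial perturbation}\label{s22}
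Let $\theta^\sharp=\theta_\pm$ for $\pm x_1>0$, let $c_\pm=(5\theta_\pm/3)^{1/2}$, and let $c^\sharp$ be the corresponding step function. We solve
\begin{equation}\label{acoustic}
\mathcal U_t+(m_1,\,pe_1,\,\tfrac53\theta^\sharp m_1)_x=0,\qquad \mathcal U=(\varrho,m,p),\qquad\mathcal U(0)=U_0,
\end{equation}
by characteristics. On each half-line, $p\pm c^\sharp m_1$ travels with speed $\pm c^\sharp$, while $m_2$, $m_3$ and $\varrho-p/(c^\sharp)^2$ do not change. Continuity of $p$ and $\theta^\sharp m_1$ at $x_1=0$ gives the two outgoing traces as linear combinations of the two incoming ones, since $c_++c_-\ne0$. Finally, $\varrho$ has a point mass $-\int_0^t\{m_1(0+)-m_1(0-)\}dt$ at the origin.

All traces lie in $L^1(0,\infty)$. Thus $\mathcal U(t)$ is a measure with total variation at most $C\eps$ and total integral $\int U_0\,dx_1$. Moreover,
\begin{equation}\label{rays}
|m_1(t,z)|\le\sum_{\lambda\in\{\pm c_+,\pm c_-\}}\beta_\lambda(z-\lambda t),\qquad \beta_\lambda\ge0,\quad\|\beta_\lambda\|_{L^1}\le C\eps .
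\end{equation}

Set $U^{\rm d}=\Gamma_\tau*\mathcal U(t)$. Then $\|\p_1^jU^{\rm d}\|_{L^q}\le C_j\eps\tau^{-(1+j)/2+1/(2q)}$ and $U^{\rm d}_t+(A_1U^{\rm d})_x=R^{\rm d}_x$, where
\[
R^{\rm d}=U^{\rm d}_x+\Big(0,\,0,\,\frac53\int\Gamma_\tau(x_1-z)\{\theta(t,x_1)-\theta^\sharp(z)\}\,m_1(t,z)\,dz\Big).
\]
The $j$-th $x_1$-derivative of the kernel in this integral is at most $C_j\tau^{-(1+j)/2}e^{-c(x_1^2+z^2)/\tau}$. To see this, use \eqref{gauss} if $x_1z>0$, and $(x_1-z)^2\ge x_1^2+z^2$ otherwise. Hence, for $j\le3$,
\begin{equation}\label{Rd}
\|\p_1^jR^{\rm d}\|\le C\tau^{-j/2}\big(\eps\tau^{-3/4}+\tau^{-1/4}\ell(t)\big),\qquad \ell(t)=\int e^{-cz^2/\tau}|m_1(t,z)|\,dz\le C\eps .
\end{equation}
For every $z\in\R$, the substitution $s=\sqrt\tau$ gives
\[
\int_0^\infty\tau^{-1/2}e^{-c(z+\lambda\tau)^2/\tau}d\tau\le2\int_0^\infty e^{-c(|\lambda|s-|z|/s)^2}ds\le C/|\lambda|,
\]
because $|\lambda|s-|z|/s$ has derivative at least $|\lambda|$. By \eqref{rays},
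\begin{equation}\label{ell}
\int_0^\infty\tau^{-1/2}\ell\,dt\le C\eps .
\end{equation}

\begin{Lem}\label{ansatz}
Let $\tilde f=f_1+f_2+\sM U^{\rm d}$ and $\tilde F=M+\tilde f$. Then
\[
\tilde F_t+v_1\tilde F_x-Q(\tilde F,\tilde F)=-\sM R_x-S
\]
with $S$ microscopic. For $j\le3$ and $2\le q\le\infty$,
\begin{gather}
\delta^{-1}\|\p_1^jf_1\|_{L^q_xD_b}+\eps^{-1}\|\p_1^j(\tilde f-f_1)\|_{L^q_xD_b}\le C\tau^{-\frac{1+j}2+\frac1{2q}},\label{a1}\\
\|\p_1^jS\|_{D_b'}\le C\eps\tau^{-3/4-j/2},\qquad \|\p_1^jR\|\le\tau^{-j/2}r(t),\label{a2}
\end{gather}
where, for every $\nu>0$,
\begin{equation}\label{a3}
\eps\tau^{-3/4}\le r\le C\eps,\qquad \int_0^t\tau^{\nu-1/4}r\,dt\le C_\nu\eps\tau^\nu .
\end{equation}
Moreover, $\bU[\mathring F_0-\tilde F(0)]=\p_1V_0$ with $\|V_0\|\le C\eps T^{1/4}$.
\end{Lem}

\begin{proof}
The bound \eqref{a1} follows from the construction. With $k=\sM U^{\rm d}$ we have $R=-R^{\rm w}-R^{\rm d}$ and
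\[
S=-P_1(\mathcal R+v_1k_x)-\sM_tU^{\rm d}+Q_s(f_1+f_2,k)+Q(k,k).
\]
Take $r=C(\eps\tau^{-3/4}+\tau^{-1/4}\ell)$. Then \eqref{a2} and \eqref{a3} follow from \eqref{Rw}, \eqref{Rd}, \eqref{ell} and Lemma \ref{tri}. Finally, let $\mathbf 1_+$ be the Heaviside function and put
\[
V_0=(\mathbf 1_+-\mathbf 1_+*\Gamma_T)*U_0-\big(0,0,T^{-1/2}\varpi(x_1/\sqrt T)\big).
\]
The two terms have $L^2$ norms at most $CT^{1/4}\|U_0\|_{L^1}$ and $C\delta$.
\end{proof}

\subsection{Main result}
By a solution we mean a distributional solution such that $F-M\in C_tH^2_xL^2_a\cap L^2_tH^2_xD_a$ on bounded time intervals.

\begin{Thm}\label{main}
Given the numbers \eqref{fixed}, there are $T_0,\eps_0,c,C>0$ with the following property. Let $\theta_\pm\in[\theta_*,\theta^*]$, $T\ge T_0$ and $F_0\ge0$, and suppose that the quantity \eqref{eps} satisfies $\eps\le\eps_0$. Then \eqref{landau} has a unique global solution $F$, and $F\ge0$. For $t\ge0$ and $2\le q\le\infty$,
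\begin{gather}
\|F-F^{\rm w}\|_{L^q_xL^2_a}\le C\eps(T+t)^{-\frac12+\frac1{2q}},\qquad \|\nabla(F-F^{\rm w})\|_{1,a}\le C\eps(T+t)^{-3/4},\label{upper}\\
\|F_{\ne}\|_{L^\infty_xL^2_a}+\|\nabla'F\|_{1,a}\le Ce^{-ct^{2/3}}\|\nabla'F_0\|_{1,b}.\label{nonzero}
\end{gather}
If $\int_\R U_0\,dx_1\ne0$, then for $2\le q\le\infty$,
\begin{equation}\label{lower}
\liminf_{t\to\infty}\ t^{\frac12-\frac1{2q}}\|F-F^{\rm w}\|_{L^q_xL^2_a}>0 .
\end{equation}
\end{Thm}

\begin{Rem}
Although $F^{\rm w}$ need not be nonnegative, admissible data exist for all $\theta_\pm$. Write $f_1=\tau^{-1/2}F_1(y,v)$, and choose $F_1^\flat\in C_c^\infty(\R^4)$ close to $F_1$ in $(L^1\cap H^2)(\R;L^2_b)$. For all large $T$, the function $F_0=M(0)+T^{-1/2}F_1^\flat(x_1/\sqrt T,v)$ is positive and has $\eps<\eps_0/2$.
\end{Rem}

\begin{Cor}\label{weak}
Let $\check M=M_{[\rho,\bar ue_1,\theta]}$ be built from \eqref{profile} with $T=1$. Suppose that $F_0\ge0$ and that
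\[
\eps'=\delta+\|\bU[\mathring F_0-\check M(0)]\|_{L^1}+\|F_0-\check M(0)\|_{2,b}
\]
is small enough. Then the solution is global, \eqref{nonzero} holds, and $\|F-\check M\|_{L^\infty_xL^2_a}\le C\eps'(1+t)^{-1/2}$.
\end{Cor}

\begin{proof}
Let $F^{\rm w}$ be the wave with $T=T_0$. By \eqref{gauss}, $F^{\rm w}(0)-\check M(0)$ is $O(\delta)$ in $(L^1\cap H^2)_xL^2_b$, and $\|F^{\rm w}-\check M\|_{L^\infty_xL^2_a}\le C\delta(1+t)^{-1/2}$. Hence $\eps\le C\eps'$, and Theorem \ref{main} applies.
\end{proof}

In our units, the temperatures and the pressure in \cite{DHLX} are close to $1$, and the hypotheses there make $\eps'$ small for some $b>1/2$. The profile used there differs from $\check M$ by $O(\bar u^2)$. Corollary \ref{weak} with $a\in(1/2,b)$ therefore contains the main theorem of \cite{DHLX}.

\subsection{The a priori estimates}
Write $f=F-\tilde F=\sM U+g$, with $U=\bU[f]$ and $g$ microscopic. By Lemma \ref{ansatz},
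\begin{equation}\label{system}
\begin{cases}
U_t+\p_j(A_jU)+\p_jJ_j(g)=R_x,\\
g_t+v\cdot\nabla g-\sM\p_jJ_j(g)+B_j\p_jU-Lg=n_0,
\end{cases}
\end{equation}
where
\begin{equation}\label{n0}
n_0=-\sM_tU-P_1(v_1\sM_xU)+Q_s(\tilde f,f)+Q(f,f)+S .
\end{equation}
Define $V=V_0+\int_0^t\{R-A_1\mathring U-J_1(\mathring g)\}dt$. Then $V\in C_tL^2(\R)$ and
\begin{equation}\label{Veq}
V_x=\mathring U,\qquad V_t+A_1V_x+J_1(\mathring g)=R .
\end{equation}

For a decreasing function $\alpha(t)\in[a,b]$ with $|\alpha'|\le b$, write $D=D_{\alpha(t)}$, $D'=D'_{\alpha(t)}$ and
\[
\dis h^2=\|h\|_D^2+|\alpha'|\,\||v|h\|_\alpha^2 .
\]
Since $\jv^{-1}+|\alpha'||v|^2\ge c|\alpha'|^{1/3}$,
\begin{equation}\label{gap}
\dis h^2\ge c|\alpha'|^{1/3}\|h\|_\alpha^2 .
\end{equation}
Unless stated otherwise, $\alpha(t)=a_1+(b-a_1)(T/\tau)^{1/2}$ with $a_1=(a+b)/2$. Then $|\alpha'|^{1/3}\ge c\tau^{-1/2}$. The energy and the dissipation are
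\begin{align*}
\cN^2&=\|\nabla U\|_1^2+\|\nabla g\|_{1,\alpha}^2+\tau^{-1}\big(\|U\|^2+\|g\|_\alpha^2\big)+\tau^{-2}\|V\|^2,\\
\cD^2&=\|\nabla^2U\|^2+\dis{\nabla g}^2+\dis{\nabla^2g}^2+\tau^{-1}\dis g^2 .
\end{align*}
For a solution on $[0,t_*]$ given by Lemma \ref{local}, put
\[
X^2=\sup_{t\le t_*}\tau^{-1/2}\Big(\tau^2\cN^2+\int_0^t\tau^2\cD^2dt\Big),\qquad X_0=\sup_{t\le t_*}\tau^{-1/4}\|V\| .
\]
Lemma \ref{ansatz} gives $\cN(0)\le C\eps T^{-3/4}$.

\begin{Prop}[a priori estimates]\label{apriori}
If $T\ge T_0$ with $T_0$ large enough, and $X\le1$, then
\begin{align}
X_0^2&\le C\big(\eps^2+\eps X+T^{-1/4}X^2+X^3\big),\label{ap1}\\
X^2&\le C\big(X_0^2+\eps X+\eps^2\big).\label{ap2}
\end{align}
\end{Prop}

We record some consequences of the definitions. By \eqref{sob},
\begin{equation}\label{fb}
\begin{aligned}
\tau^{-1/2}\|f\|_\alpha+\|\nabla f\|_{1,\alpha}+\tau^{-1/4}\|f\|_{L^\infty_xL^2_\alpha}&\le C\cN\le CX\tau^{-3/4},\\
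\tau^{-1/2}\|f\|_D+\|\nabla f\|_{1,D}+\tau^{-1/4}\|f\|_{L^\infty_xD}&\le C(\cN+\cD).
\end{aligned}
\end{equation}
The integral of $\cD^2$ over $\{s\le\tau\le2s\}$ is at most $Cs^{-3/2}X^2$. Summing over $s=2^kT$ gives
\begin{equation}\label{dyadic}
\int_0^{t_*}\tau^{-1/4}\cD\,dt\le CT^{-1/2}X,\qquad \int_0^{t_*}\tau\cD^2dt\le CT^{-1/2}X^2 .
\end{equation}

\section{Stability analysis}\label{s3}
In this section we prove Proposition \ref{apriori}.

\subsection{Reformulated system and estimate of the zero modes}
We first identify the flux $J_1(\mathring g)$, including all terms of order $\tau^{-1/2}U$.

\begin{Lem}\label{flux}
For $W=(\varrho,m,p)(x_1)$, let $\mathcal J[W]=J_1\big(L^{-1}\{P_1v_1(\sM W)_x-Q_s(f_1,\sM W)\}\big)$. Then
\[
\mathcal J[W]=-\Big(0,\ \tfrac43\mathcal Sm_1,\ \mathcal Sm_2,\ \mathcal Sm_3,\ \tfrac23\theta\{\kappa(p-\theta\varrho)\}_x\Big),\qquad
\mathcal Sz=\mu\,(\theta z)_x-\bar uz,
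\]
where $\mu$ and $\kappa$ are evaluated at $\theta$.
\end{Lem}

\begin{proof}
We may take $W$ smooth. Let $\mathcal F(U)=J_1(\mathcal M(U))$ be the Euler flux. Put $U^\lambda=\bar U+\lambda W$ and $M^\lambda=\mathcal M(U^\lambda)$, and let $G^\lambda$ be the function $G$ of \eqref{CE} for $M^\lambda$. Thus
\[
Q_s(M^\lambda,G^\lambda)=v_1M^\lambda_x-\mathcal M'(U^\lambda)\,\mathcal F(U^\lambda)_x .
\]
Let a dot denote $\p_\lambda$ at $\lambda=0$. Since $\mathcal F(\bar U)$ is constant,
$L\dot G=P_1v_1(\sM W)_x-Q_s(\bar G,\sM W)$.

Next, let $W_1=(0,\bar me_1,0)$, so that $f_1=\sM W_1+\bar G$. Differentiating $Q(\mathcal M,\mathcal M)=0$ twice gives
$L\mathcal M''(W_1,W)=-Q_s(\sM W_1,\sM W)$, and $\mathcal M''(W_1,W)$ is microscopic. Hence
\[
\mathcal J[W]=J_1(\dot G)+\mathcal F''(\bar U)(W_1,W).
\]
With $\vartheta=p-\theta\varrho$ we have $\dot u=\theta m$ and $\dot\theta=\theta\vartheta$. From \eqref{CE} and the explicit Euler flux,
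\begin{align*}
J_1(\dot G)&=-\big(0,\ \tfrac43\mu\,(\theta m_1)_x,\ \mu\,(\theta m_2)_x,\ \mu\,(\theta m_3)_x,\ \tfrac23(\kappa\theta\vartheta)_x\big),\\
\mathcal F''(\bar U)(W_1,W)&=\bar u\,\big(0,\ \tfrac43m_1,\ m_2,\ m_3,\ \tfrac53\vartheta\big).
\end{align*}
Add these two lines and use $\frac53\bar u=\frac23\kappa\theta_x$.
\end{proof}

The next lemma replaces the smallness of $\delta$.

\begin{Lem}\label{fluid}
There is $\gamma\in[0,\frac12)$, depending only on $\theta_*,\theta^*$, with the following property for large $T$. If
$\tilde V_t+A_1\tilde V_x+\mathcal J[\tilde V_x]=\tilde R$, then there is a quadratic functional $E$ with $c\|\tilde V\|^2\le E\le C\|\tilde V\|^2$ and
\[
\ddt E\le\frac\gamma\tau E+CT^{-1/4}\mathcal W^2+C\|\tilde V\|\,\|\tilde R\|,\qquad \mathcal W^2=\|\tilde V_x\|^2+\tau^{-1}\|\tilde V\|^2 .
\]
\end{Lem}

\begin{proof}
Write $\tilde V=(\Phi,\Psi,\Pi)$. The source contributes $O(\|\tilde V\|\|\tilde R\|)$ to each identity below, and we omit it. The system is
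\begin{gather*}
\Phi_t+\Psi_{1x}=0,\qquad \Psi_{1t}+\Pi_x=\tfrac43\mathcal S\Psi_{1x},\qquad
\Pi_t+\tfrac53\theta\Psi_{1x}=\tfrac23\theta\{\kappa(\Pi_x-\theta\Phi_x)\}_x,\\
\Psi_{it}=\mathcal S\Psi_{ix}\qquad(i=2,3).
\end{gather*}

\textbf{Step 1. Cancellation in the entropy field.}
Let $\Xi=\Pi-\theta\Phi$ and
\[
E_1=\frac12\int\big(\Psi_1^2+\theta\Phi^2+\tfrac32\rho\Xi^2\big)=\frac12\int\big(\Psi_1^2+\tfrac52\theta\Phi^2-3\Phi\Pi+\tfrac32\rho\Pi^2\big).
\]
By \eqref{sym}, the term $A_1\tilde V_x$ does not contribute to $E_1'$. Since $\theta_t=-\theta^2\rho_t$, the time dependence of the coefficients contributes
\[
\int\rho_t\big\{-\tfrac54(\Pi-\Xi)^2+\tfrac34\Pi^2\big\}.
\]
We have $\Pi_x-\theta\Phi_x=\Xi_x+\theta_x\Phi$ and $\kappa\theta_x\Phi=\frac52\bar m(\Pi-\Xi)$. Using $\bar m_x=-\rho_t$, we find that heat conduction contributes
\[
-\int\kappa\Xi_x(\Xi_x+\theta_x\Phi)=\int\big\{-\kappa\Xi_x^2-\tfrac52\bar m\Pi\Xi_x+\tfrac54\rho_t\Xi^2\big\}.
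\]
The two terms $\rho_t\Xi^2$ cancel. Adding the viscous term, we obtain
\[
E_1'+\int\big(\kappa\Xi_x^2+\tfrac43\mu\theta\Psi_{1x}^2\big)
=\int\Big\{\rho_t\Pi\big(\tfrac52\Xi-\tfrac12\Pi\big)-\tfrac52\bar m\Pi\Xi_x-\tfrac43(\theta\mu_x+\bar u)\Psi_1\Psi_{1x}\Big\}.
\]
Each term on the right contains $\Pi$ or $\Psi_1$ undifferentiated. By self-similarity and \eqref{gauss},
\[
\rho_t^2\le C\tau^{-3/2}|\rho_x|,\qquad \bar m^2+\bar u^2+\mu_x^2\le C\tau^{-1/2}|\rho_x| .
\]
Hence
\begin{equation}\label{E1}
E_1'\le CT^{-1/4}\mathcal G\,\mathcal W,\qquad \mathcal G^2=\int|\rho_x|(\Pi^2+\Psi_1^2).
\end{equation}

\textbf{Step 2. The acoustic fields.}
The sign of $\rho_x$ is constant. Let $E_2=-\operatorname{sgn}(\rho_x)\int\rho^2\Pi\Psi_1$. After one integration by parts, the terms coming from $\mathcal J$ are $O(\mathcal W^2)$. Thus
\[
E_2'\le\operatorname{sgn}(\rho_x)\int\big(\rho^2\Pi\Pi_x+\tfrac53\rho\Psi_1\Psi_{1x}\big)+C\mathcal W^2
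=-\int|\rho_x|\big(\rho\Pi^2+\tfrac56\Psi_1^2\big)+C\mathcal W^2 .
\]
Together with \eqref{E1} and Young's inequality, this gives $(E_1+T^{-1/4}E_2)'\le CT^{-1/4}\mathcal W^2$.

\textbf{Step 3. The shear fields.}
For $i=2,3$ we have $\Psi_{it}=\mathsf d(y)\Psi_{ixx}+\tau^{-1/2}\mathsf b(y)\Psi_{ix}$, where $\mathsf d=\mu\theta$ and $\mathsf b=(\mu-\frac25\kappa)\p_y\theta$. For a weight $\omega(y)$,
\begin{equation}\label{shear}
\ddt\int\omega\Psi_i^2+2\int\mathsf d\omega\Psi_{ix}^2=\frac1\tau\int\Big\{\big[(\mathsf d\omega)'-(\mathsf b+\tfrac y2)\omega\big]'+\frac\omega2\Big\}\Psi_i^2 .
\end{equation}
Let $\Upsilon(y)=\int_0^y(\mathsf b(z)+z/2)/\mathsf d(z)\,dz$. Let $y_0$ be the mean of the probability density proportional to $e^{-\Upsilon}$. We take $\mathsf d\omega$ to be the Stein kernel \cite{Stein} of this density:
\[
\mathsf d\omega(y)=e^{\Upsilon(y)}\int_y^\infty(z-y_0)e^{-\Upsilon(z)}dz=e^{\Upsilon(y)}\int_{-\infty}^y(y_0-z)e^{-\Upsilon(z)}dz .
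\]
The first formula shows that $\omega>0$ for $y\ge y_0$, and the second shows it for $y\le y_0$. The square bracket in \eqref{shear} equals $y_0-y$.

By \eqref{gauss}, the function $k=(y-y_0)/\Upsilon'$ satisfies $k/\mathsf d\to2$ and $k'=O(y^{-2})$ as $|y|\to\infty$. Integration by parts gives $\mathsf d\omega=k+O(|y|^{-3})$, and therefore $(\mathsf d\omega)'=\Upsilon'(\mathsf d\omega-k)=O(y^{-2})$. So $\omega'$ is bounded and $c\le\omega\le C_1$ for some $C_1\ge2$, uniformly in $\theta_\pm$.

The curly bracket in \eqref{shear} is now $\omega/2-1\le\gamma\omega$, with $\gamma=\frac12-C_1^{-1}$. The functional $E=E_1+T^{-1/4}E_2+\int\omega(\Psi_2^2+\Psi_3^2)$ has the required properties.
\end{proof}

\begin{proof}[Proof of \eqref{ap1}]
The zero mode of the second equation in \eqref{system} reads
\begin{gather*}
L\mathring g=P_1v_1(\sM V_x)_x-Q_s(f_1,\sM V_x)+\mathring g_t+e,\\
e=P_1(v_1\mathring g_x)+\sM_t\mathring U-Q_s(f_1,\mathring g)-Q_s(\tilde f-f_1,\mathring f)-\int_{\T^2}Q(f,f)\,dx_2dx_3-S .
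\end{gather*}
We invert $L$ from $D_a'$ to $D_a$. Since $\alpha\ge a_1>a$, we have $|\jv h|_{D_a'}+|v_1h|_{D_a'}\le C\min(|h|_\alpha,|h|_D)$. By Lemmas \ref{tri} and \ref{ansatz} and by \eqref{fb},
\[
\|e\|_{D_a'}\le C\big\{\cD+(T^{-1/2}+\eps+X)\cN+r\big\}.
\]
Let $K=J_1(L^{-1}\mathring g)$ and $\tilde V=V+K$. By Lemma \ref{inverse},
\[
\|K\|\le C\tau^{1/2}\cN,\qquad\|K_x\|_1\le C\min(\cN,\cD),\qquad \|K_t-J_1(L^{-1}\mathring g_t)\|\le C\cD .
\]
It follows from \eqref{Veq} and Lemma \ref{flux} that $\tilde V$ solves the system of Lemma \ref{fluid}, with
\[
\|\tilde R\|\le C\big\{r+\cD+(T^{-1/2}+\eps+X)X\tau^{-3/4}\big\}.
\]
Also $\|\tilde V\|\le CX\tau^{1/4}$, $\mathcal W\le CX\tau^{-1/4}$ and $E(0)\le C\eps^2T^{1/2}$. With $\nu=\frac12-\gamma>0$ we obtain
\[
\ddt(\tau^{-\gamma}E)\le C(T^{-1/4}+\eps+X)X^2\tau^{\nu-1}+CX\tau^{\nu-1/4}(r+\cD).
\]
Integrating, and using \eqref{a3} and \eqref{dyadic}, we find $E\le C\tau^{1/2}(\eps^2+\eps X+T^{-1/4}X^2+X^3)$. Since $\tau^{-1/4}\|K\|\le CT^{-1/2}X$, this proves \eqref{ap1}.
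\end{proof}

\subsection{Estimates for the linear micro-macro system}
The derivatives of $(U,g)$ solve systems of the form
\begin{equation}\label{lin}
\begin{cases}
W_t+A_j\p_jW+\p_jJ_j(h)=s,\\
h_t+v\cdot\nabla h-\sM\p_jJ_j(h)+B_j\p_jW-Lh=n,
\end{cases}
\end{equation}
with $h$ and $n$ microscopic.

\begin{Lem}\label{hypo}
Let $T$ be large, and let $\alpha(t)\in[a,b]$ be any decreasing $C^1$ function with $|\alpha'|\le b$. Let $(W,h)$ solve \eqref{lin}. For a given vector field $Z(t,x)$ put
\[
Y=\theta W+Z,\qquad \tilde s=Y_t+A_j\p_jY+\theta\p_jJ_j(h).
\]
There are a weight $w$, comparable to $e^{\alpha|v|^2}$, and a functional $\cH$ such that
\begin{gather}
\ddt\|h\|_w^2+c\dis h^2\le C\big(\|\nabla W\|^2+\|\nabla h\|_D^2+\|n\|_{D'}^2\big),\label{h1}\\
c\big(\|W\|_1^2+\|h\|_{1,\alpha}^2\big)-C\|Z\|^2\le\cH\le C\big(\|W\|_1^2+\|h\|_{1,\alpha}^2+\|Z\|^2\big),\label{h2}
\end{gather}
and
\begin{multline}\label{h3}
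\ddt\cH+c\big(\|\nabla W\|^2+\dis h^2+\dis{\nabla h}^2\big)\\
\le2\int HY\cdot\tilde s\,dx+C\big(\|s\|_1^2+\|n\|_{1,D'}^2+\|\nabla Z\|^2+\tau^{-1}\|W\|^2+\tau^{-1}\|Z\|^2\big).
\end{multline}
\end{Lem}

\begin{proof}
We use the weight
\begin{equation}\label{weight}
w=w_1+\Lambda^{-1}e^{\alpha|v|^2},\qquad w_1=\min\big\{\theta^2/M,\ \Lambda e^{a|v|^2/2}\big\},
\end{equation}
whose properties are given in Lemma \ref{coercive}. In this proof $D=D(w)$, $D'=D'(w)$ and $\dis h^2=\|h\|_D^2+\Lambda^{-1}|\alpha'|\||v|h\|_\alpha^2$. Once $\Lambda$ is fixed, these norms are equivalent to those in the statement.

Until then, $c$ and $C$ do not depend on $\Lambda$. We write $o(1)$ for a quantity that is as small as we wish if first $\Lambda$ and then $T$ is large. By Lemma \ref{coercive}(iii),
\[
(\p_t+v\cdot\nabla)w\le-\Lambda^{-1}|\alpha'||v|^2e^{\alpha|v|^2}+o(1)\jv^{-1}w .
\]

\textbf{Step 1. The microscopic equation.}
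By Lemma \ref{coercive}(ii), $\langle\mathsf pM,h\rangle_w=\theta^2\int\mathsf ph\,dv+o(1)|h|_D$ for each polynomial $\mathsf p(v)$. We apply this to $\sM\p_jJ_j(h)$, for which the main term vanishes, and to $B_j\p_jW$, for which it is given by \eqref{sym}. With Lemma \ref{coercive}(i), we get
\begin{equation}\label{st1}
\ddt\|h\|_w^2+c\dis h^2\le-2\int\theta^2H\p_jW\cdot J_j(h)+o(1)\big(\|\nabla W\|^2+\|\nabla h\|_D^2\big)+C\|n\|_{D'}^2 .
\end{equation}
This implies \eqref{h1}.

\textbf{Step 2. The macroscopic equation.}
Since $HA_j$ is constant and symmetric,
\begin{align}
\ddt\int HY\cdot Y&=\int\big\{2\p_j(\theta HY)\cdot J_j(h)+2HY\cdot\tilde s+H_tY\cdot Y\big\}\notag\\
&\le2\int\theta^2H\p_jW\cdot J_j(h)+2\int HY\cdot\tilde s+C\mathcal B\|h\|_D+C\mathcal B^2,\label{st2}
\end{align}
where $\mathcal B=\|\nabla Z\|+\tau^{-1/2}(\|W\|+\|Z\|)$. The first terms on the right of \eqref{st1} and \eqref{st2} cancel.

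\textbf{Step 3. The highest-order derivatives.}
Let $k_i=\sM\p_iW+\p_ih$. Differentiate \eqref{lin} and use $B_j=v_j\sM-\sM A_j$. This gives $(\p_t+v\cdot\nabla)k_i-L\p_ih=z_i$, where
\begin{multline*}
z_i=\sM\p_is+\p_in+(\sM_t+v_1\sM_x)\p_iW-(\sM\,\p_iA_j+\p_iB_j)\p_jW\\
+(\p_i\sM)\p_jJ_j(h)+Q_s(\p_iM,h).
\end{multline*}
Thus $\|z_i\|_{D'}\le C\{\|\nabla s\|+\|\nabla n\|_{D'}+\tau^{-1/2}(\|\nabla W\|+\|h\|_{1,D})\}$. Because $L\p_ih$ is microscopic, Lemma \ref{coercive}(ii) gives
\[
\langle L\p_ih,\sM\p_iW\rangle_w=\big\langle L\p_ih,(\psi\cdot H\p_iW)(M-\theta^2/w)\big\rangle_w=o(1)|\p_ih|_D|\p_iW| .
\]
We also have $\||v|\p_ih\|_\alpha^2\le2\||v|k_i\|_\alpha^2+C\|\p_iW\|^2$. Hence
\begin{equation}\label{st3}
\ddt\sum_i\|k_i\|_w^2+c\dis{\nabla h}^2\le o(1)\big(\|\nabla W\|^2+\|h\|_D^2\big)+C_\Lambda\big(\|\nabla s\|^2+\|\nabla n\|_{D'}^2\big).
\end{equation}

\textbf{Step 4. Dissipation of $\nabla W$.}
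We use a compensating functional of Kawashima's type \cite{Kaw}. Write $W=(\varrho,m,p)$. By \eqref{lift},
\[
B_j\p_jW=M\Big\{\sum_i\big(v_iv_j-\tfrac13|v|^2\delta_{ij}\big)\p_jm_i+v_j\Big(\frac{|v|^2}{2\theta}-\frac52\Big)(\p_jp-\theta\p_j\varrho)\Big\}.
\]
The two terms are orthogonal in $L^2(M^{-1}dv)$, and $\|\nabla m+\nabla m^t-\frac23(\operatorname{div}m)I\|^2\ge2\|\nabla m\|^2$. Hence
\[
\iint(B_j\p_jW)^2/M\ge c\big(\|\nabla m\|^2+\|\nabla p-\theta\nabla\varrho\|^2\big).
\]
Let $I_1=\int H\p_jW\cdot J_j(h)$, $I_2=\int m\cdot\nabla p$ and $\mathcal C=\|h\|_{1,D}+\|s\|+\|n\|_{D'}$. Use \eqref{lin} and \eqref{sym}, and integrate by parts in the terms containing $\nabla W_t$. This gives
\[
I_1'\le-\iint\frac{(B_j\p_jW)^2}M+C\mathcal C(\|\nabla W\|+\mathcal C),\qquad
I_2'\le-\tfrac12\|\nabla p\|^2+C\|\nabla m\|^2+C\mathcal C^2 .
\]
For a small constant $c_1$, the functional $I=I_1+c_1I_2$ therefore satisfies
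\begin{equation}\label{st4}
I'+c\|\nabla W\|^2\le C\mathcal C^2,\qquad |I|\le C(\|W\|+\|h\|_w)\|\nabla W\| .
\end{equation}

Finally, set $\cH=\int HY\cdot Y+\|h\|_w^2+\sum_i\|k_i\|_w^2+\eta I$, and note that $\|\p_iW\|\le C\|k_i\|_w$. Choose $\eta$ small, then $\Lambda$ large, then $T$ large. Then \eqref{h2} holds, and \eqref{st1}--\eqref{st4} give \eqref{h3}.
\end{proof}

\subsection{Estimates of the derivatives}
For $V=(\Phi,\Psi,\Pi)$ define
\[
\mathcal TV=\Big(\theta\big(\Phi-\tfrac35\rho\Pi\big)_{xx}+\tfrac35\Pi_{xx},\ (\theta\Psi_{1x})_x,\ \theta\Psi_{2xx},\ \theta\Psi_{3xx},\ \theta\Pi_{xx}\Big).
\]
This is our version of the transformation in \cite{DHLX}. Direct computation gives
\begin{gather}
\mathcal T(A_1V_x)=A_1(\mathcal TV)_x=\big((\theta\Psi_{1x})_{xx},\ (\theta\Pi_{xx})_x,\ 0,\ 0,\ \tfrac53\theta(\theta\Psi_{1x})_{xx}\big),\label{commute}\\
\mathcal T_0V:=\mathcal TV-\theta V_{xx}=\big(-\tfrac35\theta(2\rho_x\Pi_x+\rho_{xx}\Pi),\ \theta_x\Psi_{1x},\ 0,\ 0,\ 0\big).\notag
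\end{gather}

\begin{proof}[Proof of \eqref{ap2}]
We apply Lemma \ref{hypo} to $(W,h)=(\p_iU,\p_ig)$ and call the functional $\cH_i$. We take $Z=\mathcal T_0V$ for $i=1$, and $Z=0$ for $i=2,3$. Then
\begin{equation}\label{Zb}
\|Z\|\le C(\tau^{-1/2}\|V_x\|+\tau^{-1}\|V\|)\le C\cN,\qquad\|\nabla Z\|\le C\tau^{-1/2}\cN .
\end{equation}

\textbf{Step 1. The sources.}
From \eqref{system},
\begin{equation}\label{sn}
\begin{aligned}
s&=\p_iR_x-\p_i(A_{1x}U)-(\p_iA_j)\p_jU,\\
n&=\p_in_0+(\p_i\sM)\p_jJ_j(g)-(\p_iB_j)\p_jU+Q_s(\p_iM,g).
\end{aligned}
\end{equation}
By Lemma \ref{tri}, the embedding $H^1(\Omega)\subset L^4(\Omega)$, \eqref{fb} and $X\le1$,
\[
\|\nabla Q(f,f)\|_{1,D'}\le C\|f\|_{L^\infty_xL^2_\alpha}\|\nabla f\|_{1,D}+C\|\nabla f\|_{1,\alpha}\big(\|f\|_{L^\infty_xD}+\|\nabla f\|_{1,D}\big)\le C\tau^{-1/2}(\cN+\cD).
\]
The terms of \eqref{n0} that are linear in $f$ have coefficients whose $j$-th derivatives are $O(\tau^{-(1+j)/2})$. With \eqref{a2} we get
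\begin{equation}\label{n0b}
\|n_0\|_{D'}+\tau^{1/2}\|\nabla n_0\|_{1,D'}\le C(\cN+\cD+\eps\tau^{-3/4}).
\end{equation}
Consequently
\[
\|s\|_1\le C\big(\tau^{-1}r+\tau^{-1/2}\cN\big),\qquad
\|n\|_{1,D'}\le C\tau^{-1/2}\big(\cN+\cD+\eps\tau^{-3/4}+\dis g\big).
\]

\textbf{Step 2. The term $\int HY\cdot\tilde s$.}
Since $H$ is planar, this integral splits into zero and non-zero modes. We have $\tilde s_{\ne}=(\theta s+\theta_tW+\theta_xA_1W)_{\ne}$ and $Y_{\ne}=\theta W_{\ne}$. By \eqref{sob}, the non-zero modes contribute at most $C\tau^{-1/2}\|U_{\ne}\|_1^2\le C\tau^{-1/2}\cD^2$.

A zero mode occurs only for $i=1$, and then $\mathring Y=\mathcal TV$. Let $\mathcal T_t$ be the operator obtained by differentiating the coefficients of $\mathcal T$ in time. By \eqref{Veq} and \eqref{commute}, the zero mode of $\tilde s$ is $\mathcal T_tV+\mathcal TR-\mathcal T_0J_1(\mathring g)$. Its $L^2$ norm is at most $C(\tau^{-1}\cN+\tau^{-1}r+\tau^{-1/2}\cD)$. Therefore
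\[
\int HY\cdot\tilde s\le C\tau^{-1/2}\cD^2+C\cN\big(\tau^{-1}\cN+\tau^{-1}r+\tau^{-1/2}\cD\big).
\]

\textbf{Step 3. The energy inequality.}
Apply \eqref{h1} to $(U,g)$ and use \eqref{n0b}:
\[
\ddt\|g\|_w^2+c\dis g^2\le C\big(\cN^2+\cD^2+\eps^2\tau^{-3/2}\big).
\]
Let $\mathcal E=\sum_i\cH_i+C_2\tau^{-1}\|g\|_w^2$, where $C_2$ is large enough to absorb the term $C\tau^{-1}\dis g^2$ coming from $\|n\|_{1,D'}^2$. For large $T$, \eqref{h3} and Young's inequality give
\begin{equation}\label{energy}
\ddt\mathcal E+c\cD^2\le C\big(\tau^{-1}\cN^2+\tau^{-1}\cN r+\tau^{-2}r^2+\eps^2\tau^{-5/2}\big).
\end{equation}

\textbf{Step 4. Interpolation.}
For every $\eta>0$, Plancherel's theorem gives
\[
\tau^{-1}\|V_x\|^2\le\eta\|V_{xx}\|^2+C_\eta\tau^{-2}\|V\|^2,\qquad \|V_{xx}\|^2\le\eta\tau\|V_{xxx}\|^2+C_\eta\tau^{-2}\|V\|^2 .
\]
Combining these with \eqref{h2}, \eqref{Zb}, \eqref{sob} and \eqref{gap}, we obtain
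\begin{equation}\label{interp}
c\cN^2-C\tau^{-2}\|V\|^2\le\mathcal E\le C\cN^2,\qquad
\cN^2\le C(\eta\tau+\tau^{1/2})\cD^2+C_\eta\tau^{-2}\|V\|^2 .
\end{equation}
Multiply \eqref{energy} by $\tau^2$. For small $\eta$ and large $T$, \eqref{interp} absorbs $2\tau\mathcal E+C\tau\cN^2$, so that
\[
\ddt(\tau^2\mathcal E)+c\tau^2\cD^2\le C\big\{(X_0^2+\eps^2)\tau^{-1/2}+(X+\eps)\tau^{1/4}r\big\}.
\]
Integrate in time and use \eqref{a3} with $\nu=\frac12$, the bound $\cN(0)\le C\eps T^{-3/4}$, and \eqref{interp}. This gives \eqref{ap2}.
\end{proof}

\section{Decay rate}\label{s4}

\begin{proof}[Proof of global existence and of \eqref{upper}]
For large $T_0$, Proposition \ref{apriori} gives $X^2\le C(\eps^2+X^3)$ as long as $X\le1$. The quantity $X$ is continuous in $t_*$ and is at most $C\eps$ at $t_*=0$. If $\eps_0$ is small, then $X\le C\eps$ on the whole interval of existence.

By \eqref{a1} and \eqref{fb}, $\|F-M\|_{2,\alpha(t)}\le CT^{-1/4}$ on this interval. Lemma \ref{local} therefore extends the solution by one time unit from any time $t_0$, with the exponent $\alpha(t_0)$. So the solution is global, nonnegative and unique.

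Since $F-F^{\rm w}=(\tilde f-f_1)+f$, the bounds \eqref{upper} follow from \eqref{a1}, \eqref{fb} and interpolation between $q=2$ and $q=\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $\mathbf m=\int U_0\,dx_1\ne0$ and $\mathcal P_t=\{-c_-t,\,0,\,c_+t\}$. By Section \ref{s22}, $\mathcal U(t)$ has three parts:
\begin{itemize}
\item incoming waves, whose $L^1$ norm tends to zero;
\item outgoing waves, which are bounded by fixed $L^1$ functions of $x_1+c_-t$ and $x_1-c_+t$;
\item a fixed $L^1$ function and a point mass at the origin.
\end{itemize}
Hence the total variation of $\mathcal U(t)$ at distance greater than $\sqrt\tau$ from $\mathcal P_t$ tends to zero.

Let $\lambda\ge2$. Choose $0\le\zeta\le1$ equal to $1$ within distance $\lambda\sqrt\tau$ of $\mathcal P_t$, equal to $0$ beyond twice that distance, and with $|\zeta_x|\le C/(\lambda\sqrt\tau)$. Then
\[
\limsup_{t\to\infty}\Big|\int\zeta U^{\rm d}-\mathbf m\Big|\le C\eps e^{-c\lambda^2},\qquad
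\Big|\int\zeta V_x\Big|\le\|\zeta_x\|\,\|V\|\le C\eps\lambda^{-1/2},\qquad \int|p_2|\le C\tau^{-1/2}.
\]
Now $\bU[\mathring F-F^{\rm w}]=U^{\rm d}+V_x+(0,0,p_2)$. Fix $\lambda$ large. For all large $t$, H\"older's inequality gives
\[
\tfrac12|\mathbf m|\le\Big|\int\zeta\,\bU[\mathring F-F^{\rm w}]\,dx_1\Big|\le C(\lambda\sqrt\tau)^{1-1/q}\|F-F^{\rm w}\|_{L^q_xL^2_a}.\qedhere
\]
\end{proof}

\section{Stretched exponential decay for non-zero modes}\label{s5}

\begin{proof}[Proof of \eqref{nonzero}]
By \eqref{fb} and \eqref{dyadic},
\begin{equation}\label{known}
\|f\|_{2,a_1}\le CT^{-1/4},\qquad\int_0^\infty\|g\|_{2,D_{a_1}}^2dt\le C .
\end{equation}
Fix $t_1\ge1$ and $i\in\{2,3\}$. On $[0,t_1]$ we apply Lemma \ref{hypo} to $(W,h)=(\p_iU,\p_ig)$, with $Z=0$ and the new exponent
\[
\alpha(t)=a_1-(a_1-a)t/t_1 .
\]
The ansatz is planar, so $k=\sM W+h$ equals $\p_iF$. By \eqref{h2}, $\cH$ is comparable to $\|k\|_{1,\alpha}^2$. Let $\mathcal Q=\|\nabla W\|^2+\dis h^2+\dis{\nabla h}^2$. By \eqref{sob} and \eqref{gap},
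\[
\|W\|_1^2+\|k\|_{1,D}^2\le C\mathcal Q,\qquad \mathcal Q\ge ct_1^{-1/3}\cH .
\]
The sources \eqref{sn} reduce to
\[
s=-A_{1x}W,\qquad n=-\sM_tW-P_1(v_1\sM_xW)+Q_s(\tilde f+f,k).
\]
Thus $\|s\|_1+\|\tilde s\|\le C\tau^{-1/2}\|W\|_1$. Lemma \ref{tri}, the product rule $H^2\cdot H^1\subset H^1$ and \eqref{known} give
\[
\|n\|_{1,D'}\le CT^{-1/4}\|k\|_{1,D}+C\|g\|_{2,D_{a_1}}\|k\|_{1,\alpha}.
\]
For large $T$, independently of $t_1$, \eqref{h3} becomes
\[
\ddt\cH+ct_1^{-1/3}\cH\le C\|g\|_{2,D_{a_1}}^2\cH .
\]
By \eqref{known}, $\cH(t)\le C\exp(-ct\,t_1^{-1/3})\cH(0)$ on $[0,t_1]$. Take $t_1=\max(t,1)$ and use the last inequality in \eqref{sob}. This proves \eqref{nonzero} and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Appendix}\label{s6}

\subsection{Estimates on collision terms}
Let $\sigma=\phi*M$, and write $|G|_\sigma=|G|_{D(1)}$. We quote two results of Guo \cite{Guo}; for the first see also \cite[Lemma 5]{SG}:
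\begin{gather}
c|X|_v^2\le\sigma X\cdot X\le C|X|_v^2,\label{guo1}\\
\mathfrak q(G):=-\int GM^{-1/2}L(M^{1/2}G)\,dv\ge c|G|_\sigma^2-C\big|\bU[M^{1/2}G]\big|^2 .\label{guo2}
\end{gather}
By scaling, they hold uniformly for $\theta\in[\theta_*,\theta^*]$. As in those references, $|G|_\sigma^2$ is comparable to $\int(\sigma\nabla_vG\cdot\nabla_vG+\sigma v\cdot v\,G^2)$.

Every weight below is locally Lipschitz and satisfies $\nabla_vw=2\beta(v)vw$ with $|\beta|\le C$. Since $|v|_v^2\le\jv^{-1}$, the norm $|h|_{D(w)}$ is then comparable to $|\sqrt w\,h|_\sigma$.

\begin{Lem}\label{tri}
For such weights, $|Q(f,g)|_{D'(w)}\le C|f|_*|g|_{D(w)}$, where $C$ depends only on $\sup|\beta|$.
\end{Lem}

\begin{proof}
With $X=\nabla_vh+2\beta vh$,
\[
\langle Q(f,g),h\rangle_w=-\int wX\cdot\big\{(\phi*f)\nabla_vg-(\operatorname{div}\phi*f)g\big\}dv,\qquad\int w|X|_v^2\le C|h|_{D(w)}^2 .
\]
We have $\phi(z)X\cdot X=|z\times X|^2|z|^{-3}$ and $|\operatorname{div}\phi(z)|=2|z|^{-2}$. Split the convolutions at $|v-v'|=\jv/2$, and note that $\langle v'\rangle\ge\jv/2$ in the inner region. This gives
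\[
(\phi*|f|)X\cdot X\le C|f|_*|X|_v^2,\qquad |\operatorname{div}\phi*f|\le C\jv^{-2}|f|_*+C\jv^{-10}k,
\]
where $k=|z|^{-2}*(\jv^{10}|f|)$. By the Hardy--Littlewood--Sobolev inequality, $|k|_{L^6}\le C|f|_*$. The term containing $k$ is at most
\[
C|k|_{L^6}\,|\jv^{-5}\sqrt wX|_{L^2}\,|\jv^{-5}\sqrt wg|_{L^3},
\]
and $H^1(\R^3)\subset L^3(\R^3)$. The other two terms are bounded by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lem}\label{coercive}
Let $\theta\in[\theta_*,\theta^*]$ and $\alpha\in[a,b]$. For all $h\in D_\alpha$,
\begin{equation}\label{garding}
\max\big\{\langle Q(M,h),h\rangle_\alpha,\ \langle Lh,h\rangle_\alpha\big\}\le-c|h|_{D_\alpha}^2+C|h|_*^2 .
\end{equation}
Let $w$ be the weight \eqref{weight} with $\Lambda$ large, and let $\mathsf p(v)$ be a polynomial. The following hold uniformly in $\theta$ and $\alpha$, with $c$, $C$ and $C_{\mathsf p}$ independent of $\Lambda$.
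\begin{enumerate}
\item[(i)] If $h$ is microscopic, then $-\langle Lh,h\rangle_w\ge c|h|_{D(w)}^2$. For all $h$,
\[
|h|_*\le C\min(|h|_w,|h|_{D(w)}),\qquad |Lh|_{D'(w)}\le C|h|_{D(w)} .
\]
\item[(ii)] $|\mathsf pM|_{D(w)}+|\mathsf p/w|_{D(w)}\le C_{\mathsf p}$, and $|\mathsf p\,(M-\theta^2/w)|_{D(w)}\to0$ as $\Lambda\to\infty$.
\item[(iii)] $|\p_\theta w|\le C_\Lambda\jv^{-2}w$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $a/2<1/(2\theta)$, we have $w_1=\theta^2/M$ exactly on a ball $|v|\le R_\Lambda$. The radius depends on $\theta$ and tends to infinity uniformly as $\Lambda\to\infty$. Outside this ball $w$ does not depend on $\theta$, which gives (iii). Moreover,
\[
ce^{a|v|^2/2}\le w_1\le\theta^2/M,\qquad M^2e^{\alpha|v|^2}\le Ce^{-c|v|^2}.
\]
With Lemma \ref{tri}, these bounds give the last two inequalities in (i) and the first one in (ii).

For the limit in (ii), write $\mathsf p(M-\theta^2/w)=(\varphi_1+\varphi_2)/w$, where $\varphi_1=\mathsf p(Mw_1-\theta^2)$ and $\varphi_2=\Lambda^{-1}\mathsf pMe^{\alpha|v|^2}$. We have
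\[
|\varphi/w|_{D(w)}^2\le C\int w^{-1}(\varphi^2+|\nabla_v\varphi|^2).
\]
The function $\varphi_1$ and its gradient are polynomially bounded and vanish for $|v|<R_\Lambda$, so its contribution tends to zero. Since $w^{-1}\le\Lambda e^{-\alpha|v|^2}$, the contribution of $\varphi_2$ is $O(\Lambda^{-1})$.

It remains to prove \eqref{garding} and the coercivity in (i). From $\phi(z)z=0$ we obtain
\[
Q(M,h)=\nabla_v\cdot\{\sigma(\nabla_vh+vh/\theta)\},\qquad Q(h,M)=-\nabla_v\cdot\{M\,\phi*(\nabla_vh+vh/\theta)\},
\]
and $\nabla_v\cdot(\sigma v)=8\pi\theta M$. Let $\hat w$ be a weight with $\nabla_v\hat w=2\beta v\hat w$, and let $G=\sqrt{\hat w}\,h$. Then
\begin{equation}\label{identity}
-\langle Lh,h\rangle_{\hat w}=\int\big\{\sigma\nabla_vG\cdot\nabla_vG+\beta(\theta^{-1}-\beta)\,\sigma v\cdot v\,G^2\big\}-\mathfrak k(G,G),
\end{equation}
where
\[
\mathfrak k(G,G')=4\pi\int MGG'+\int M\sqrt{\hat w}\,(\nabla_vG+\beta vG)\cdot\phi*\Big\{\frac{\nabla_vG'+(\theta^{-1}-\beta)vG'}{\sqrt{\hat w}}\Big\}.
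\]
For $G'=G$ the last integral is $\langle Q(h,M),h\rangle_{\hat w}$.

First take $\hat w=e^{\alpha|v|^2}$. Then $\beta(\theta^{-1}-\beta)\ge c$. The last integral is at most $C|h|_*|h|_{D_\alpha}$ by Lemma \ref{tri}, and $\int MG^2\le\eta|G|_\sigma^2+C_\eta|h|_*^2$ for every $\eta>0$. This proves \eqref{garding}.

Next take $\hat w=w_1$. Then $\beta\in\{1/(2\theta),a/2\}$, and again $\beta(\theta^{-1}-\beta)\ge c$. Both $M\sqrt{w_1}$ and $w_1^{-1/2}$ are bounded by a Gaussian independent of $\Lambda$, and the kernel $e^{-c|v|^2}|v-v'|^{-1}e^{-c|v'|^2}$ is square integrable. Hence
\[
|\mathfrak k(G,G')|\le C\big|e^{-c|v|^2}(|G|+|\nabla_vG|)\big|_{L^2}\,\big|e^{-c|v|^2}(|G'|+|\nabla_vG'|)\big|_{L^2}.
\]
Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|v|\le R_\Lambda/2$, $\chi_1=0$ for $|v|\ge R_\Lambda$, and $|\nabla_v\chi_i|\le C/R_\Lambda$. As $\Lambda\to\infty$,
\begin{gather*}
\mathfrak k(G,G)=\mathfrak k(\chi_1G,\chi_1G)+o(1)|G|_\sigma^2,\\
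\int\sigma\nabla_vG\cdot\nabla_vG=\sum_{i=1}^2\int\sigma\nabla_v(\chi_iG)\cdot\nabla_v(\chi_iG)+o(1)|G|_\sigma^2 .
\end{gather*}
On the support of $\chi_1$ we have $w_1=\theta^2/M$. So the right side of \eqref{identity}, evaluated at $\chi_1G$, is $\mathfrak q(\chi_1G)$. It follows that
\[
-\langle Lh,h\rangle_{w_1}\ge\mathfrak q(\chi_1G)+c|\chi_2G|_\sigma^2-o(1)|G|_\sigma^2 .
\]
If $h$ is microscopic, then $\bU[M^{1/2}\chi_1G]=-\theta\,\bU[(1-\chi_1)h]=o(1)|G|_\sigma$. By \eqref{guo2}, $-\langle Lh,h\rangle_{w_1}\ge c|h|_{D(w_1)}^2$. Combining this with $\Lambda^{-1}$ times \eqref{garding} proves (i).
\end{proof}

\begin{Lem}\label{inverse}
Let $0<\alpha<1/\theta^*$. Then $L$ is an isomorphism from the microscopic part of $D_\alpha$ onto the microscopic part of $D_\alpha'$. The inverse does not depend on $\alpha$. It depends smoothly on $\theta$, and more generally on the Maxwellian $\mathcal M(U)$ for $U$ near $\bar U$.
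\end{Lem}

\begin{proof}
Choose $a,b$ in Lemma \ref{coercive} with $\alpha\in[a,b]$, and fix $\Lambda$. The function $we^{-\alpha|v|^2}$ is Lipschitz, radial, and bounded above and below. Hence $D(w)=D_\alpha$ and $D'(w)=D'_\alpha$.

Let $n$ be microscopic. The Lax--Milgram lemma gives a unique microscopic $h$ such that $\langle Lh-n,k\rangle_w=0$ for all microscopic $k$. Then $Lh-n=\lambda\cdot\psi/w$ for some $\lambda\in\R^5$. The left side is microscopic, so $\int(\lambda\cdot\psi)^2/w=0$ and $\lambda=0$.

Independence of $\alpha$ follows from uniqueness. By Lemma \ref{tri}, the bounded operator $Q_s(\mathcal M(U),\cdot)$ depends smoothly on $U$, and so does its inverse.
\end{proof}

\subsection{Local existence}
\begin{Lem}\label{local}
Let $\alpha\in[a,b]$ be constant. Suppose that $T^{-1}$ and $\|F(t_0)-M(t_0)\|_{2,\alpha}$ are small enough and that $F(t_0)\ge0$. Then \eqref{landau} has a nonnegative solution on $[t_0,t_0+1]$, with $F-M$ small in $C_tH^2_xL^2_\alpha\cap L^2_tH^2_xD_\alpha$. It is the only solution with this datum.
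\end{Lem}

\begin{proof}
Suppose that $k\in L^2_{t,x}D_\alpha$, that $(\p_t+v\cdot\nabla)k\in L^2_{t,x}D'_\alpha$, and that $k(t_0)\in L^2_xL^2_\alpha$. Mollification in $x$ and cutoff in $v$ commute with transport and converge in these spaces. Hence $k\in C_tL^2_xL^2_\alpha$ and the energy identity holds. The same argument applies to the weight \eqref{weight} with a decreasing exponent. It justifies the identities in Lemma \ref{hypo} and shows that the terms containing $\alpha'$ are finite.

By \eqref{garding} and Lions' theorem, used as in \cite{Deg}, the linear problem $k_t+v\cdot\nabla k-Lk=n$ is uniquely solvable. Difference quotients in $x$ give, on a unit time interval,
\[
\|k\|_{L^\infty_tH^2_xL^2_\alpha}+\|k\|_{L^2_tH^2_xD_\alpha}\le C\big(\|k(t_0)\|_{2,\alpha}+\|n\|_{L^2_tH^2_xD_\alpha'}\big).
\]
For $k=F-M$ the source is $n=Q(k,k)-M_t-v_1M_x$. We have $\|M_t+v_1M_x\|_{2,D'_\alpha}\le CT^{-1/4}$. Since $H^2(\Omega)$ is an algebra, Lemma \ref{tri} gives $\|Q(k,k')\|_{2,D_\alpha'}\le C\|k\|_{2,\alpha}\|k'\|_{2,D_\alpha}$. The contraction principle yields the solution.

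Since $\sup_x|F-M|_*$ is small, \eqref{garding} and Lemma \ref{tri} give
\begin{equation}\label{gF}
\langle Q(F,h),h\rangle_a\le-c|h|_{D_a}^2+C|h|_a^2 .
\end{equation}
Let $F^-=\min(F,0)$. On $\{F<0\}$ we have $M+|F|=|k|$, so $F^-\in L^2_{t,x}D_a$. Also $\langle Q(F,F),F^-\rangle_a=\langle Q(F,F^-),F^-\rangle_a$. Testing \eqref{landau} with $F^-$ and using \eqref{gF}, we get $F^-=0$.

If $F'$ is another solution, then $h=F'-F$ solves $h_t+v\cdot\nabla h=Q(F,h)+Q(h,F')$. By \eqref{gF} and Lemma \ref{tri},
\[
\ddt\|h\|_a^2\le C\big(1+\|F'\|_{L^\infty_xD_a}^2\big)\|h\|_a^2 .
\]
The coefficient is integrable in time, so $h=0$.
\end{proof}

\end{document}
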